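\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\dd{\mathrm{d}}
\def\ee{\mathsf{e}}
\def\one{\mathbf{1}}
\def\Prob{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\CC{\mathsf{C}}
\def\cm{\mathsf{cm}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence criterion for Laplace duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foucart and Vidmar showed that a Markov process on $[0,\infty]$ has a Laplace dual exactly when its semigroup preserves complete monotonicity and it meets certain conditions at $0$ and $\infty$. These conditions depend on which of four conventions is used for the products $0\cdot\infty$ and $\infty\cdot0$. We give a short proof that covers the four conventions at once. A convention is read as a rule for extending functions from $(0,\infty)$ to the end-points, and all the analysis comes from one homeomorphism, the Laplace transform on the compact space of probabilities on $[0,\infty]$. We also show that the two strengthened notions of weak continuity in the criterion can be replaced by the ordinary one.
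\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and aim}
Duality allows one to compute expectations for a Markov process $X$ by running a second process $Y$. Given a function $H$, one asks that
\begin{equation}\label{eq:dual}
\EE_x[H(X_t,y)]=\EE^y[H(x,Y_t)]
\end{equation}
at all times $t$ and for all initial states $x$ of $X$ and $y$ of $Y$. Classical accounts are those of Liggett \cite{Li} and of Ethier and Kurtz \cite{EK}. Jansen and Kurt \cite{JK} survey the subject.

The first question about \eqref{eq:dual} is whether $Y$ exists. For $H(x,y)=\one_{\{x\geq y\}}$ it was answered by Siegmund \cite{Si} in terms of stochastic monotonicity. For general $H$, existence is tied to the invariance, under the semigroup of $X$, of the set of mixtures of the functions $H(\cdot,y)$; see M\"ohle \cite{Mo} and \cite[Section~3.2]{JK}. For a particular $H$ the work then lies in identifying this set and in finding what its invariance says about $X$.

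Laplace duality is the case $H(x,y)=e^{-xy}$. Its prototype is a continuous-state branching process, whose dual is a deterministic flow. Foucart and Vidmar \cite[Theorem~3.13]{FV} determined which $[0,\infty]$-valued Markov processes have a Laplace dual, and Foucart and Rebotier \cite{FR} have since used their framework to study branching processes with interaction. We know of no proof of this theorem other than the original one. Our aim is to give a simpler proof of the whole statement.

\subsection{Main result and structure of the note}
The function $e^{-xy}$ has no canonical value at the corners $(0,\infty)$ and $(\infty,0)$ of $[0,\infty]^2$. Each corner may be given the value $0$ or $1$, so there are four dualities. The proof in \cite{FV} starts with a representation of completely monotone functions that includes their jumps at the end-points, and with a limiting construction of the dual kernels issued from $0+$ and $\infty-$ \cite[Propositions~3.5, 3.7 and~3.8]{FV}. It then treats the four dualities one after another, using three Stone--Weierstrass arguments.

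We need neither these preparations nor the four separate arguments. A convention is encoded by a set $S$ lying between $(0,\infty)$ and $[0,\infty]$, and Theorem~\ref{thm:main} states the criterion for all $S$ together. Three observations make its proof short.
\begin{enumerate}[(1)]
\item A convention extends each function $x\mapsto e^{-xy}$ to an end-point either by continuity or by a value that does not depend on $y$. Both operations commute with averaging over $y$, so the mixtures of these functions can be identified at once.
\item The mixtures are described by three requirements. Imposed on the functions $x\mapsto\EE_x[e^{-X_ty}]$, each requirement is \emph{by itself equivalent} to one of the three conditions of the theorem. Necessity and sufficiency are thus obtained together.
\item By compactness, the bijection in Bernstein's theorem is a homeomorphism. This one fact supplies uniqueness, measurability, closure under limits and weak convergence.
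\end{enumerate}
An exchange of two suprema then sharpens the criterion: ordinary weak continuity at the end-points is enough (Corollary~\ref{cor:weak}). We have not found this in the literature.

The theorem, the notions in it, the use of Bernstein's theorem to produce the dual kernels and the transposition argument in Step~4 are due to \cite{FV}. It is also noted there, as a consequence of the theorem, that each corner governs one end-point. Step~2 is the standard passage from an invariant convex set to a dual semigroup; compare \cite[Section~3.2]{JK}, Kolokoltsov and Lee \cite{KL} and \cite[Subsection~2.3]{FV}. The homeomorphism in (3) is classical. It combines Bernstein's theorem with the continuity theorem \cite[Chapter~XIII]{Fe}, and compactness plays a similar part in \cite[Section~2]{Ph}. Both Step~2 and the homeomorphism are proved below, and no result of \cite{FV} is used.

Section~\ref{sec:prelim} fixes the notation and lists the textbook facts on which we rely. Section~\ref{sec:main} states and proves the results.

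\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $E:=[0,\infty]$, a compact metrizable space, and let $\CC(E)$ be the space of its continuous real functions. The \emph{end-points} are $0$ and $\infty$, and $e^{-\infty}:=0$.

Fix a set $S$ with $(0,\infty)\subset S\subset E$. Define the Borel function $H=H_S:E^2\to[0,1]$ by $H(x,y):=e^{-xy}$ away from the two corners, and by
\begin{equation}\label{eq:corners}
H(0,\infty):=1-\one_S(0),\qquad H(\infty,0):=\one_S(\infty).
\end{equation}
The four choices of $S$ give the four conventions. In the symbols of \cite{FV}, the convention for $0\cdot\infty$ is $0^+\cdot\infty$ if $0\in S$ and $0\cdot\infty^-$ otherwise. That for $\infty\cdot0$ is $\infty^-\cdot0$ if $\infty\in S$ and $\infty\cdot0^+$ otherwise. Let $S^*$ consist of $(0,\infty)$ and of those end-points $z$ for which $1/z\notin S$. By \eqref{eq:corners},
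\begin{equation}\label{eq:transpose}
H_S(x,y)=H_{S^*}(y,x),\quad x,y\in E.
\end{equation}

Write $\ee^y:=H(\cdot,y)$ for $y\in E$. All these functions are nonincreasing. For $y\in(0,\infty)$, the function $\ee^y$ is continuous, with $\ee^y(0)=1$ and $\ee^y(\infty)=0$. The other two are
\begin{equation}\label{eq:two}
\ee^0=\one_{S\cup\{0\}}\quad\text{and}\quad\ee^\infty=\one_{\{0\}\setminus S}.
\end{equation}
Hence every $f=\ee^y$, $y\in E$, obeys the following \emph{boundary rule}:
\begin{equation}\label{eq:rule}
\begin{cases}
f(z)=e^{-z}&\text{at each end-point }z\notin S,\\
f\text{ is continuous}&\text{at each end-point }z\in S.
\end{cases}
\end{equation}

\subsection{Markov processes and their kernels}
A \emph{positive Markov process} is a time-homogeneous $E$-valued Markov process $X=(X_t)_{t\in[0,\infty)}$ with laws $(\PP_x)_{x\in E}$. No regularity of the paths is assumed. Its transition kernels $p_t$ are Borel probability kernels on $E$ with $p_0(x,\cdot)=\delta_x$ and $p_sp_t=p_{s+t}$. We write $P_tf(x):=\int f(u)\,p_t(x,\dd u)$ for bounded Borel $f$. By Kolmogorov's theorem \cite[Chapter~8]{Ka}, every family of kernels with these properties belongs to a positive Markov process, which is unique in law. A second process $Y$ has laws $(\PP^y)_{y\in E}$ and kernels $q_t$.

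\subsection{Laplace transforms}
Let $\Prob$ be the set of Borel probabilities on $E$ with the topology of weak convergence. We use two standard facts \cite[Chapter~15]{AB}: $\Prob$ is compact, and $\nu\mapsto\nu(A)$ is a Borel function on $\Prob$ for each Borel set $A\subset E$. For $\nu\in\Prob$ put
\[
\widehat\nu(x):=\int e^{-xv}\,\nu(\dd v),\quad x\in(0,\infty).
\]
A smooth function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\geq0$ for all $n\geq0$. Let $\MM$ be the set of completely monotone functions bounded by $1$, with the topology of pointwise convergence. Like \cite{FV}, we take the next theorem as known; see \cite[Theorem~1.4]{SSV}.

\begin{theostar}[Bernstein]\label{thm:bernstein}
A function $f:(0,\infty)\to\mathbb{R}$ is completely monotone if and only if $f(x)=\int e^{-xv}\mu(\dd v)$, $x\in(0,\infty)$, for some Borel measure $\mu$ on $[0,\infty)$. This measure is unique.
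\end{theostar}

\begin{proposition}\label{prop:homeo}
The map $\nu\mapsto\widehat\nu$ is a homeomorphism of $\Prob$ onto $\MM$. In particular, $\MM$ is closed under pointwise limits.
\end{proposition}
\begin{proof}
In Theorem~\ref{thm:bernstein} the mass of $\mu$ is $f(0+)$, so $\MM$ corresponds to the subprobabilities on $[0,\infty)$. These correspond to the elements of $\Prob$ by placing the missing mass at $\infty$, which does not change the transform. The map is therefore a bijection. It is continuous because $v\mapsto e^{-xv}$ lies in $\CC(E)$ for $x\in(0,\infty)$. Finally, a continuous injection of a compact space into the Hausdorff space $\mathbb{R}^{(0,\infty)}$ is a homeomorphism onto a closed set.
\end{proof}

\section{Existence of Laplace duals}\label{sec:main}

\subsection{The criterion}
Let $\cm$ be the convex cone of nonincreasing functions $E\to[0,\infty)$ that are completely monotone on $(0,\infty)$. Its members may jump at the end-points. The following notions are those of \cite[Definitions~3.1, 3.10 and~3.12]{FV}, expressed through $S$.

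\begin{definition}
Let $X$ be a positive Markov process and let $z$ be an end-point.
\begin{itemize}
\item An \emph{$S$-dual} of $X$ is a positive Markov process $Y$ such that \eqref{eq:dual} holds with $H=H_S$ for all $t\geq0$ and $x,y\in E$.
\item $X$ is \emph{completely monotone} if $P_t\,\cm\subset\cm$ for all $t\geq0$.
\item $z$ is \emph{absorbing} if $p_t(z,\cdot)=\delta_z$ for all $t\geq0$.
\item For $z\in S$, $X$ is \emph{weakly-$S$ continuous at $z$} if $P_t(f\one_S)$ is continuous at $z$ for all $f\in\CC(E)$ and $t\geq0$. When $S=E$ we say \emph{weakly continuous}.
\end{itemize}
\end{definition}

\begin{theorem}[Foucart--Vidmar]\label{thm:main}
A positive Markov process $X$ has an $S$-dual if and only if
\begin{enumerate}[(a)]
\item\label{c:a} $X$ is completely monotone,
\item\label{c:b} each end-point outside $S$ is absorbing, and
\item\label{c:c} $X$ is weakly-$S$ continuous at each end-point in $S$.
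\end{enumerate}
The $S$-dual $Y$ is then unique in law and satisfies \ref{c:a}--\ref{c:c} with $S^*$ in place of $S$. Moreover, for all $t\geq0$ and $x,y\in E$, with the exponentials read through $H_S$,
\begin{equation}\label{eq:identities}
\begin{aligned}
\EE_0[e^{-X_ty}]&=\PP^y(Y_t<\infty)&&\text{if }0\in S,\\
\EE_\infty[e^{-X_ty}]&=\PP^y(Y_t=0)&&\text{if }\infty\in S,\\
\PP_x(X_t=0)&=\EE^\infty[e^{-xY_t}]&&\text{if }0\notin S,\\
\PP_x(X_t<\infty)&=\EE^0[e^{-xY_t}]&&\text{if }\infty\notin S.
\end{aligned}
\end{equation}
\end{theorem}

Table~\ref{tab} shows that the four choices of $S$ give exactly the four items of \cite[Theorem~3.13]{FV}.

\begin{table}[htb]
\centering\small
\begin{tabular}{cccccc}
item & convention & $S$ & absorbing for $X$ & continuity of $X$ & $S^*$\\\hline
(i) & $(0^+\cdot\infty,\ \infty\cdot0^+)$ & $[0,\infty)$ & $\infty$ & weak-$[0,\infty)$ at $0$ & $[0,\infty)$\\
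(ii) & $(0\cdot\infty^-,\ \infty^-\cdot0)$ & $(0,\infty]$ & $0$ & weak-$(0,\infty]$ at $\infty$ & $(0,\infty]$\\
(iii) & $(0\cdot\infty^-,\ \infty\cdot0^+)$ & $(0,\infty)$ & $0$ and $\infty$ & none required & $[0,\infty]$\\
(iv) & $(0^+\cdot\infty,\ \infty^-\cdot0)$ & $[0,\infty]$ & none required & weak at $0$ and $\infty$ & $(0,\infty)$
\end{tabular}
\medskip
\caption{The four dualities. The properties of $Y$ are found in the row whose $S$ is the given $S^*$.}\label{tab}
\end{table}

In items (i) and (ii), condition \ref{c:c} asks for more than weak continuity. For completely monotone processes, however, the difference disappears.

\begin{corollary}\label{cor:weak}
A positive Markov process has an $S$-dual if and only if it is completely monotone, each end-point outside $S$ is absorbing, and it is weakly continuous at each end-point in $S$.
\end{corollary}

Thus the conventions at the two corners can be chosen independently of each other.

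\begin{example}
A continuous-state branching process has $P_t\ee^y(x)=e^{-xu_t(y)}$ with $u_t(y)\in(0,\infty)$, for $x\in E$ and $y\in(0,\infty)$. It is completely monotone (see Step~3 below), and each end-point is both absorbing and a point of weak continuity. So it has an $S$-dual for every $S$. A possibly killed subordinator with Laplace exponent $\Phi\not\equiv0$ has $P_t\ee^y(x)=e^{-xy-t\Phi(y)}$. The only change is that $0$ is no longer absorbing, so an $S$-dual exists exactly when $0\in S$. This agrees with the examples in \cite[Subsection~3.2]{FV}.
\end{example}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the mixtures.} Put
\[
L\nu:=\int\ee^v\,\nu(\dd v)\ \text{ for }\nu\in\Prob,\qquad
K:=\{f\in\cm:\ f\leq1\text{ and $f$ obeys \eqref{eq:rule}}\}.
\]
The function $L\nu$ is nonincreasing, takes values in $[0,1]$ and equals $\widehat\nu$ on $(0,\infty)$. It inherits \eqref{eq:rule} from the $\ee^v$, by bounded convergence. So $L\nu\in K$. By \eqref{eq:rule}, a member of $K$ is determined by its restriction to $(0,\infty)$, and this restriction lies in $\MM$. Proposition~\ref{prop:homeo} now shows that $L:\Prob\to K$ is a bijection.

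\smallskip
\textbf{Step 2: $X$ has an $S$-dual if and only if}
\begin{equation}\label{eq:criterion}
P_t\ee^y\in K\quad\text{for all }t\geq0,\ y\in E.
\end{equation}
The duality relation reads $P_t\ee^y=L(q_t(y,\cdot))$. It therefore implies \eqref{eq:criterion} and determines the kernels $q_t$.

Conversely, assume \eqref{eq:criterion} and define $q_t(y,\cdot):=L^{-1}(P_t\ee^y)$. For $x,y\in(0,\infty)$, the Laplace transform of $q_t(y,\cdot)$ at $x$ is $\EE_x[e^{-X_ty}]$, which is continuous in $y$. By Proposition~\ref{prop:homeo} the map $y\mapsto q_t(y,\cdot)\in\Prob$ is continuous on $(0,\infty)$, hence Borel on $E$. So $q_t$ is a kernel. Fubini's theorem gives
\[
L(\nu q_t)=\int P_t\ee^y\,\nu(\dd y)=P_tL\nu,\quad\nu\in\Prob.
\]
Thus $L(\nu q_0)=L\nu$ and $L(\nu q_sq_t)=P_tP_sL\nu=L(\nu q_{s+t})$. Since $L$ is injective, $q_0(y,\cdot)=\delta_y$ and $q_sq_t=q_{s+t}$. The Markov process with kernels $q_t$ is an $S$-dual of $X$.

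\smallskip
\textbf{Step 3: \eqref{eq:criterion} is equivalent to \ref{c:a}--\ref{c:c}.} Fix $t$. As $P_t\ee^y\leq1$, membership of $K$ amounts to membership of $\cm$ together with the two lines of \eqref{eq:rule}. We match these with \ref{c:a}, \ref{c:b} and \ref{c:c} in turn.

\smallskip
\emph{(a) $P_t\ee^y\in\cm$ for all $y\in E$ if and only if $P_t\,\cm\subset\cm$.}

Since $\ee^y\in\cm$, only the forward implication needs proof. A nonconstant $f\in\cm$ equals $f(\infty)+(f(0)-f(\infty))g$ for some $g\in\cm$ with $g(0)=1$ and $g(\infty)=0$, so it suffices to treat such a $g$. Write $g=\widehat\nu$ on $(0,\infty)$. Let $\phi_n:E\to(0,\infty)$ be Borel maps with finite range that converge pointwise to the identity of $E$, and set
\[
g_n:=\int\ee^{\phi_n(v)}\,\nu(\dd v).
\]
Then $g_n\to g$ on $(0,\infty)$ by bounded convergence, while $g_n=g$ at both end-points. Hence $P_tg_n\to P_tg$ on $E$. Each $P_tg_n$ is a finite convex combination of functions $P_t\ee^y$ with $y\in(0,\infty)$, so it is nonincreasing and its restriction to $(0,\infty)$ lies in $\MM$. Both properties pass to the limit, the second by Proposition~\ref{prop:homeo}. So $P_tg\in\cm$.

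\smallskip
\emph{(b) For an end-point $z\notin S$: $P_t\ee^y(z)=e^{-z}$ for all $y\in E$ if and only if $p_t(z,\cdot)=\delta_z$.}

By \eqref{eq:rule}, the first condition says that $P_t\ee^y(z)=\ee^y(z)$ for all $y\in E$. This holds if $p_t(z,\cdot)=\delta_z$. Conversely, the values $y\in(0,\infty)$ show that $p_t(z,\cdot)$ and $\delta_z$ have the same Laplace transform.

\smallskip
\emph{(c) For an end-point $z\in S$, let $V$ be the vector space of bounded Borel functions $f$ such that $P_tf$ is continuous at $z$. Then}
\begin{equation}\label{eq:V}
\{\ee^y:y\in E\}\subset V\iff\CC(E)\cup\{\one_S\}\subset V\iff\{f\one_S:f\in\CC(E)\}\subset V.
\end{equation}

By Proposition~\ref{prop:homeo}, the map $x\mapsto p_t(x,\cdot)\in\Prob$ is continuous at $z$ exactly when its Laplace transform is. In other words, $\CC(E)\subset V$ if and only if $\ee^y\in V$ for all $y\in(0,\infty)$. Since $S$ contains an end-point, \eqref{eq:two} shows that one of $\ee^0,\ee^\infty$ is constant. Their difference is $\one_S$, and $V$ contains the constants. So both lie in $V$ if and only if $\one_S$ does, which proves the first equivalence. The second holds because $E\setminus S$ has at most one point, so that $f-f\one_S$ is a multiple of $1-\one_S$.

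\smallskip
\textbf{Step 4: the dual process.} By \eqref{eq:transpose}, if $Y$ is an $S$-dual of $X$, then $X$ is an $S^*$-dual of $Y$. By Steps 2 and 3, $Y$ therefore satisfies \ref{c:a}--\ref{c:c} for $S^*$. The four lines of \eqref{eq:identities} are \eqref{eq:dual} at $x=0$, $x=\infty$, $y=\infty$ and $y=0$. Indeed, under their respective hypotheses, $H(0,\cdot)=\one_{[0,\infty)}$, $H(\infty,\cdot)=\one_{\{0\}}$, $H(\cdot,\infty)=\one_{\{0\}}$ and $H(\cdot,0)=\one_{[0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $X$ be completely monotone, and fix $t$ and an end-point $z\in S$. By \eqref{eq:V} it suffices to show that $\CC(E)\subset V$ implies $\one_S\in V$. This is trivial for $S=E$.

If $S=[0,\infty)$, then $z=0$ and $\ee^y\uparrow\one_S$ as $y\downarrow0$. The functions $P_t\one_S$ and $P_t\ee^y$ are nonincreasing. With $x$ and $y$ ranging over $(0,\infty)$, we get
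\[
\lim_{x\downarrow0}P_t\one_S(x)=\sup_x\sup_yP_t\ee^y(x)=\sup_y\sup_xP_t\ee^y(x)=\sup_yP_t\ee^y(0)=P_t\one_S(0).
\]
If $S=(0,\infty]$, then $z=\infty$ and $\ee^y\downarrow1-\one_S$ as $y\uparrow\infty$. The same computation with infima shows that $P_t(1-\one_S)$ is continuous at $\infty$.
\end{proof}

\end{document}
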